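\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\dhat}{\hat{d}_\tau}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{An elementary proof that cosmological time\\ induces a definite null distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sormani and Vega proved that a regular cosmological time function $\tau$ is locally anti-Lipschitz, so that its null distance $\dhat$ is definite. Their proof combines the structure theory of Andersson, Galloway, and Howard with a study of almost everywhere differentiable functions. We give a short proof from the definitions, using only the basic properties of convex neighborhoods. The main observation is that any failure of the anti-Lipschitz estimate propagates into the past with no loss of cosmological time, which regularity forbids. The continuity of $\tau$ is not used, and is recovered as a corollary.
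\end{abstract}

\tableofcontents

\section{Introduction}

The null distance of Sormani and Vega \cite{SV} uses a time function $\tau$ to measure distances in a spacetime $(M,g)$. One joins two points by a chain of causal segments, each running to the future or to the past, and takes the infimum of the total variation of $\tau$ over all such chains. The result, $\dhat$, is a pseudometric. It can fail to separate points, as it does for $\tau=t^3$ on Minkowski space.

In cosmology there is a preferred choice of $\tau$. The cosmological time $\tau(q)$ of Andersson, Galloway, and Howard \cite{AGH} is the supremum of the lengths of the past causal curves from $q$. It is called `regular' if it is finite and tends to zero along every past-inextendible causal curve. The main theorem of Sormani and Vega, \cite[Theorem 5.4]{SV}, says that a regular cosmological time is locally `anti-Lipschitz'. That is, given a Riemannian metric $h$, each point has a neighborhood on which
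\begin{equation}\label{anti}
x\le y \quad\Longrightarrow\quad \tau(y)-\tau(x)\ \ge\ c\,d_h(x,y)
\end{equation}
for some $c>0$. Consequently $\dhat$ is definite. This theorem underlies later work on the encoding of causality and on the convergence of spacetimes, (see for example \cite{BG}, \cite{PZ}).

The proof in \cite{SV}, which is the only one we know of, has two layers. The first is quoted from \cite{AGH}. There, limit curves are used to show that $\tau$ is continuous, and domains of dependence to show that $M$ is globally hyperbolic. This leads to maximal timelike geodesics from the initial singularity, the `generators', and then to a local bound on their unit tangents. Hessian comparison then shows that $\tau$ is semiconvex, and hence differentiable almost everywhere. In the second layer, $-\nabla\tau$ is identified with the tangent of a generator, and \eqref{anti} is deduced from a general criterion, \cite[Theorem 4.18]{SV}, proved by integrating $\nabla\tau$ along curves selected with Fubini's Theorem.

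Our proof uses neither layer. Suppose that \eqref{anti} fails near $p$, and fix a small $h$-sphere about $p$. A nearly longest past causal curve from a point close to $p$ crosses this sphere, and in the limit we obtain a crossing point $z\le p$. If the geodesic from $z$ to $p$ were timelike, then the local Lorentzian distance from $z$ would be smooth near $p$, with timelike gradient, and this would force \eqref{anti}. So the geodesic is null. But then $\tau$ barely changes along the nearby geodesics, and \eqref{anti} fails near $z$ as well, at the same value of $\tau$. (This is Lemma \ref{propagate}.) Repeating the step, we travel inextendibly into the past while $\tau$ stays away from zero. This contradicts regularity, and proves the theorem, which is stated below as Theorem \ref{main}.

The closest earlier argument is the proof of continuity in \cite[Proposition 2.1]{AGH}. It carries a jump of $\tau$ into the past along a null limit curve, and then threads a timelike curve just to the future of that curve, (see also \cite{KEVB}). We borrow this general plan, and the threading construction itself. Comparing $\tau$ with the distance from an earlier point is also an idea from \cite{AGH}, where the point lies on a generator, (Propositions 2.5 and 3.1 there). Lemma \ref{exit} is an instance of Bellman's dynamic programming principle, and the short passage from \eqref{anti} to definiteness follows \cite[Lemma 4.3]{SV}. What is new here is that the failure of \eqref{anti} is itself the thing to propagate. This can be done one convex neighborhood at a time, knowing nothing in advance about the continuity of $\tau$ or the global causal structure of $M$.

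The only outside results used in the proof are the textbook facts listed in Section \ref{secback}. The criterion \cite[Theorem 4.18]{SV} is no longer needed. Since it is of independent interest, a short proof of it is given in the Appendix.

\section{Lorentzian Background}\label{secback}

The facts in this section can be found in \cite[Chapters 5 and 14]{ON} and \cite[Section 4.5]{HE}.

\subsection{Spacetimes and Causality}

Throughout, $(M,g)$ is a smooth, connected, time-oriented Lorentzian manifold, of signature $(-,+,\dots,+)$. We write $\|X\|_g=|g(X,X)|^{1/2}$, and $L_g$ for Lorentzian length. We fix an arbitrary Riemannian metric $h$ on $M$, with length $L_h$ and distance $d_h$, and set
$$B_r(p)=\{x: d_h(p,x)\le r\},\qquad S_r(p)=\{x: d_h(p,x)=r\}.$$

Curves are piecewise smooth, with finitely many breaks on each compact parameter interval, and are either constant or regularly parameterized. We write $x\ll y$ if there is a future timelike curve from $x$ to $y$, and $x\le y$ if there is a future causal one, possibly constant. We set $I^+(x)=\{y:x\ll y\}$ and $I^-(y)=\{x:x\ll y\}$. A past causal curve $\gamma:[0,\infty)\to M$ is \emph{past-inextendible} if $\gamma(s)$ has no limit as $s\to\infty$.

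\begin{prop}\label{pushup}
The sets $I^\pm(x)$ are open, and $x\le y\ll z$ implies $x\ll z$.
\end{prop}

\subsection{Local Causality}

An open set $U$ is \emph{convex} if, for each $x\in U$, the map $\exp_x$ carries a star-shaped open subset of $T_xM$ diffeomorphically onto $U$. Every point has a convex neighborhood. For $z,x\in U$, let
$$\rho(z,x):=\|\exp_x^{-1}(z)\|_g .$$
We write $z\ll_U x$ if $\exp_x^{-1}(z)$ is past timelike, and $z\le_U x$ if it is past causal or zero. In these cases, $\rho(z,x)$ is the length of the future causal geodesic in $U$ from $z$ to $x$.

\begin{prop}\label{local}
Let $U$ be convex.
\begin{enumerate}
\item[(1)] The vector $\exp_x^{-1}(z)$ depends smoothly on $(z,x)\in U\times U$. Hence $\rho$ is continuous, the relation $\le_U$ is closed in $U\times U$, and the relation $\ll_U$ is open.
\item[(2)] If $\alpha$ is a future causal curve in $U$ from $z$ to $x$, then $z\le_U x$ and $L_g(\alpha)\le\rho(z,x)$.
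\item[(3)] (Gauss Lemma.) On the set where $z\ll_U x$, the function $\rho$ is smooth, and its gradient in $x$ is the past timelike vector $\exp_x^{-1}(z)/\rho(z,x)$. Hence $X\rho(z,\cdot)>0$ for every nonzero future causal $X\in T_xM$.
\end{enumerate}
\end{prop}

\section{Null Distance and Definiteness}

Call $\tau:M\to\R$ \emph{monotone} if $x\le y$ implies $\tau(x)\le\tau(y)$. If $\tau$ increases strictly along every nonconstant future causal curve, it is a \emph{generalized time function}. A \emph{time function} is a continuous generalized time function.

\begin{Def}[\cite{SV}]
Let $\tau$ be monotone. A curve $\beta$ is \emph{piecewise causal} if it consists of finitely many segments, each future causal or past causal. If these segments have successive endpoints $x_0,\dots,x_k$, then the \emph{null length} of $\beta$ is
$$\hat L_\tau(\beta)=\sum_{i=1}^k|\tau(x_i)-\tau(x_{i-1})|.$$
The \emph{null distance} $\dhat(p,q)$ is the infimum of $\hat L_\tau(\beta)$ over all piecewise causal curves from $p$ to $q$.
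\end{Def}

Any two points of a set $I^-(q)$ are joined by a piecewise causal curve through $q$. These open sets cover the connected manifold $M$, so $\dhat$ is finite. It is clearly a pseudometric, and is called \emph{definite} if $\dhat(p,q)>0$ whenever $p\ne q$.

\begin{Def}
A monotone function $\tau$ is \emph{locally anti-Lipschitz} if each point has a neighborhood $W$, and a constant $c>0$, such that \eqref{anti} holds for all $x,y\in W$.
\end{Def}

The relation $\le$ here is that of $M$, so the causal curve from $x$ to $y$ may leave $W$. Definition 4.4 of \cite{SV} allows any distance function on $W$ in place of $c\,d_h$, so the condition above implies the one used there. (See also \cite{CGM}, where a version along curves appears.)

\begin{lem}\label{definite}
Let $\tau$ be monotone. If \eqref{anti} holds on $B_r(p)$, then for all $q\in M$,
\begin{equation}\label{lower}
\dhat(p,q)\ \ge\ c\,\min\{r,\,d_h(p,q)\}.
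\end{equation}
Hence, if $\tau$ is locally anti-Lipschitz, then $\dhat$ is definite and $\tau$ is a generalized time function.
\end{lem}

\begin{proof}
Let $m=\min\{r,d_h(p,q)\}$. Given a piecewise causal curve from $p$ to $q$, stop it when it first reaches $h$-distance $m$ from $p$. Since $\tau$ is monotone, this does not increase the null length. The stopped curve lies in $B_r(p)$, so its null length is at least $c\sum_i d_h(x_{i-1},x_i)\ge cm$. This proves \eqref{lower}, and definiteness follows. Finally, if $p\le q$ and $p\ne q$, then $\tau(q)-\tau(p)\ge\dhat(p,q)>0$.
\end{proof}

\section{Cosmological Time}

\begin{Def}[\cite{AGH}]
The \emph{cosmological time function} of $(M,g)$ is
$$\tau(q):=\sup\,\{L_g(\alpha):\alpha\text{ is a past causal curve starting at }q\}.$$
It is \emph{regular} if it is finite everywhere, and tends to $0$ along each past-inextendible causal curve.
\end{Def}

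In this section $\tau$ denotes the cosmological time, which we assume to be finite. The supremum is unchanged if we use only curves with compact domain. Note that $\tau>0$. By concatenating curves, we also have
\begin{equation}\label{concat}
\tau(y)\ \ge\ \tau(x)+L_g(\alpha)
\end{equation}
for every future causal curve $\alpha$ from $x$ to $y$. In particular, $\tau$ is monotone.

\subsection{Small Balls}

We call $B_r(p)$ \emph{small} if it is compact and lies in a convex open set $U$. Whenever a small ball is given, we fix such a $U$, and let $\rho$ be its length function as above.

\begin{lem}\label{exit}
Let $B_r(p)$ be small, let $d_h(p,x)<r$, and let $\epsilon>0$. Then there is a point $z\in S_r(p)$ with $z\le_U x$ and
$$\tau(x)\ \le\ \tau(z)+\rho(z,x)+\epsilon .$$
\end{lem}

\begin{proof}
Take a past causal curve from $x$, with compact domain, and with length at least $\tau(x)-\epsilon$. We may assume that it meets $S_r(p)$. Indeed, if it does not, then it ends at some $w\in B_r(p)$, and we prolong it by a past timelike geodesic from $w$. This geodesic leaves $B_r(p)$, because $\exp_w^{-1}(B_r(p))$ is a compact subset of the open star-shaped set $\exp_w^{-1}(U)$.

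Let $z$ be the first point of the curve on $S_r(p)$. The part from $x$ to $z$ lies in $U$. By Proposition \ref{local}(2), we have $z\le_U x$, and this part has length at most $\rho(z,x)$. The remaining part has length at most $\tau(z)$.
\end{proof}

\subsection{Stalling Points}

The next definition records a failure of \eqref{anti}, along with a lower bound on the time at which it occurs.

\begin{Def}\label{stall}
Let $a>0$. We say $\tau$ \emph{stalls at $p$ above level $a$} if there are future causal curves $\alpha_j$, running from $x_j$ to $y_j$ and of $h$-length $s_j>0$, such that
$$x_j\to p,\qquad s_j\to0,\qquad \frac{\tau(y_j)-\tau(x_j)}{s_j}\to0,\qquad \liminf_{j\to\infty}\tau(x_j)>a .$$
We denote the set of all such points $p$ by $N_a$.
\end{Def}

\begin{lem}\label{start}
If $\tau$ is not locally anti-Lipschitz, then $N_a\neq\emptyset$ for some $a>0$.
\end{lem}

\begin{proof}
By assumption there are a point $p$ and pairs $x_j\le w_j$ in $B_{1/j}(p)$ with
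$$0\ \le\ \tau(w_j)-\tau(x_j)\ <\ s_j/j,\qquad\text{where } s_j:=d_h(x_j,w_j).$$
In particular $s_j>0$ and $s_j\to0$. A future causal curve from $x_j$ to $w_j$ has an initial segment $\alpha_j$ of $h$-length $s_j$, and by monotonicity $\tau$ increases by less than $s_j/j$ along $\alpha_j$. Now fix any $p'\ll p$. For large $j$ we have $x_j\in I^+(p')$, and so $\tau(x_j)\ge\tau(p')>0$. Hence $p\in N_a$ for $a=\tau(p')/2$.
\end{proof}

The following is the key step.

\begin{lem}\label{propagate}
If $p\in N_a$ and $B_r(p)$ is small, then there is a point $z\in N_a\cap S_r(p)$ with $z\le p$.
\end{lem}

\begin{proof}
Let $\alpha_j,x_j,y_j,s_j$ be as in Definition \ref{stall}. For large $j$, Lemma \ref{exit} gives $z_j\in S_r(p)$ with $z_j\le_U x_j$ and
\begin{equation}\label{nearmax}
0\ \le\ \tau(x_j)-\tau(z_j)\ \le\ \delta_j,\qquad\text{where }\delta_j:=\rho(z_j,x_j)+s_j^2>0 .
\end{equation}
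Passing to a subsequence, we have $z_j\to z\in S_r(p)$, and $z\le_U p$ by Proposition \ref{local}(1).

We claim that $\rho(z,p)=0$. If not, then $z\ll_U p$, so there are compact neighborhoods $V$ of $z$ and $W$ of $p$ in $U$ such that $v\ll_U w$ for all $v\in V$, $w\in W$. Consider the pairs $(v,X)$, where $v\in V$ and $X$ is an $h$-unit future causal vector at a point of $W$. They form a compact set, on which $X\rho(v,\cdot)$ is continuous and positive by Proposition \ref{local}(3). Let $c>0$ be its minimum. For large $j$ we have $z_j\in V$ and $\alpha_j\subset W$, so $\rho(z_j,\cdot)$ increases by at least $cs_j$ along $\alpha_j$. Using \eqref{concat} and then \eqref{nearmax}, we get
\begin{align*}
\tau(y_j)\ &\ge\ \tau(z_j)+\rho(z_j,y_j)\\
&\ge\ \tau(z_j)+\rho(z_j,x_j)+cs_j\ \ge\ \tau(x_j)-s_j^2+cs_j .
\end{align*}
This contradicts $(\tau(y_j)-\tau(x_j))/s_j\to0$, and proves the claim.

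It follows that $\delta_j\to0$. The future causal geodesic in $U$ from $z_j$ to $x_j$ has $h$-length at least $d_h(z_j,x_j)$, which tends to $r$. For large $j$ it therefore has an initial segment $\beta_j$ of $h$-length $\sqrt{\delta_j}$. By \eqref{nearmax} and monotonicity, $\tau$ increases by at most $\delta_j$ along $\beta_j$, and $\delta_j/\sqrt{\delta_j}\to0$. Also by \eqref{nearmax}, $\liminf\tau(z_j)=\liminf\tau(x_j)>a$. Thus the curves $\beta_j$ show that $z\in N_a$.
\end{proof}

\subsection{Regular Cosmological Time}

So far we have used only the finiteness of $\tau$. We now bring in the second half of regularity.

\begin{thm}[{\cite[Theorem 5.4]{SV}}]\label{main}
If the cosmological time $\tau$ of a spacetime $(M,g)$ is regular, then $\tau$ is locally anti-Lipschitz. Consequently, $\tau$ is a generalized time function, and its null distance $\dhat$ is definite.
\end{thm}

\begin{proof}
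By Lemmas \ref{definite} and \ref{start}, it suffices to show that each $N_a$ is empty. Suppose that $p_0\in N_a$.

Let $R(p):=\sup\{r\le1: B_r(p)\text{ is small}\}>0$. A closed ball contained in a small ball is small. Hence $B_{R(p)/2}(p)$ is small, and $R(q)\ge R(p)-d_h(p,q)$, so that $R$ is continuous. Applying Lemma \ref{propagate} repeatedly, we obtain points $p_k\in N_a$ with
$$p_{k+1}\le p_k,\qquad d_h(p_k,p_{k+1})=R(p_k)/2 .$$
This sequence does not converge, since $R$ would vanish at its limit.

Next we choose points $q_k$ with
$$p_k\ll q_k,\qquad q_{k+1}\ll q_k,\qquad d_h(p_k,q_k)<2^{-k}.$$
Start with any $q_0\gg p_0$ close to $p_0$. Given $q_k$, Proposition \ref{pushup} shows that $I^-(q_k)$ is a neighborhood of $p_{k+1}$, so we may take any $q_{k+1}\gg p_{k+1}$ sufficiently close to $p_{k+1}$.

Join these points by a past timelike curve $\gamma:[0,\infty)\to M$, with $\gamma(k)=q_k$. Since $(p_k)$ does not converge, neither does $(q_k)$, and so $\gamma$ is past-inextendible. On the other hand, $I^-(q_k)$ is a neighborhood of $p_k\in N_a$, and hence contains a point $x$ with $\tau(x)>a$. Thus $\tau(\gamma(k))>a$ for every $k$, which contradicts regularity.
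\end{proof}

This completes the proof of the main theorem. We close by deducing the continuity of $\tau$, due to \cite{AGH}, and the resulting statement on topology, due to \cite{SV}.

\begin{cor}
A regular cosmological time $\tau$ is continuous, and $\dhat$ induces the manifold topology.
\end{cor}

\begin{proof}
If $\tau$ is discontinuous at $p$, there are $\epsilon>0$ and sequences $x_j,y_j\to p$, (one of them constant), with $\tau(x_j)-\tau(y_j)\ge\epsilon$. Fix a small ball $B_r(p)$, and let $z_j$ be given by Lemma \ref{exit} for the point $x_j$ and the error $1/j$. We may assume $z_j\to z\in S_r(p)$, with $z\le_U p$. By Theorem \ref{main}, there are $c,r'>0$ such that \eqref{anti} holds on $B_{2r'}(z)$, and hence on $B_{r'}(z_j)$ for large $j$. Then \eqref{lower} gives
$$\rho(z_j,x_j)+1/j\ \ge\ \tau(x_j)-\tau(z_j)\ \ge\ \dhat(z_j,x_j)\ \ge\ c\min\{r',d_h(z_j,x_j)\}.$$
Thus $\rho(z,p)>0$, and so $z_j\ll_U y_j$ for large $j$. But then by \eqref{concat},
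$$\tau(x_j)-\tau(y_j)\ \le\ \rho(z_j,x_j)+1/j-\rho(z_j,y_j)\ \to\ 0,$$
a contradiction.

For the topology, \eqref{lower} shows that $\dhat(p,x_j)\to0$ implies $x_j\to p$. Conversely, let $x_j\to p$, and take any $q\gg p$. For large $j$ we can join $p$ to $x_j$ by way of $q$, so $\limsup\dhat(p,x_j)\le2(\tau(q)-\tau(p))$. Now let $q\to p$.
\end{proof}

\section{Appendix}

Here we prove the general gradient criterion of \cite{SV}, which was not used above. The plan of integrating along generic timelike curves is that of Sormani and Vega. We replace their compactness argument by an explicit inequality, and their families of broken geodesics by translates of a single curve. We also avoid the appeal to strong causality.

\begin{thm}[{\cite[Theorem 4.18]{SV}}]
Let $\tau$ be a time function which is differentiable, with timelike gradient, outside a set $Z$ of measure zero. Suppose that each point has a neighborhood $U$, and a constant $C>0$, such that
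$$\|\nabla\tau\|_g\ \ge\ C\max\{1,\|\nabla\tau\|_h\}\qquad\text{on } U\setminus Z.$$
Then $\tau$ is locally anti-Lipschitz, and $\dhat$ is definite.
\end{thm}

\begin{proof}
Any two Riemannian metrics are locally comparable, and so are their distances. We may therefore take $h=g+2g(e,\cdot)\otimes g(e,\cdot)$, where $e$ is a smooth future timelike unit field. We may also take $Z$ to be Borel. Fix $p$, with $U$ and $C$ as above, and shrink $U$ to a coordinate ball.

At a point of $U\setminus Z$, write $\nabla\tau=-Ae+u$, and write a future causal vector as $X=A'e+u'$, with $u,u'\perp e$. Since $\tau$ is monotone, $A=g(\nabla\tau,e)\ge0$. Hence $A>\|u\|_h$ and $A'\ge\|u'\|_h$, and with $c:=C^2/2$ we have
\begin{align*}
g(\nabla\tau,X)\ \ge\ (A-\|u\|_h)A'\ &=\ \frac{\|\nabla\tau\|_g^2}{A+\|u\|_h}\,A'\\
&\ge\ \frac{C^2\|\nabla\tau\|_h}{\sqrt2\,\|\nabla\tau\|_h}\cdot\frac{\|X\|_h}{\sqrt2}\ =\ c\,\|X\|_h .
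\end{align*}

Let $\alpha:[0,1]\to U$ be a future timelike curve from $x$ to $y$. For all small coordinate vectors $w$, the translate $\alpha_w=\alpha+w$ is again a future timelike curve in $U$. For each fixed $s$, the set of $w$ with $\alpha_w(s)\in Z$ has measure zero. By Fubini's Theorem, almost every small $w$ thus satisfies $\alpha_w(s)\notin Z$ for almost every $s$. For such $w$, Lebesgue's inequality $f(1)-f(0)\ge\int_0^1f'$ for increasing functions $f$ gives
$$\tau(y+w)-\tau(x+w)\ \ge\ \int_0^1g(\nabla\tau,\alpha_w')\,ds\ \ge\ c\,L_h(\alpha_w)\ \ge\ c\,d_h(x+w,y+w).$$
Letting $w\to0$, we obtain $\tau(y)-\tau(x)\ge c\,d_h(x,y)$. If $\alpha$ is only causal, move $y$ slightly along a future timelike curve, apply Proposition \ref{pushup} in the spacetime $U$, and pass to the limit. This gives the same inequality.

Finally, choose $r$ with $B_{3r}(p)\subset U$, and let $x\le y$ be points of $B_r(p)$. Follow a future causal curve from $x$ to $y$ until the first point $y'$ with $d_h(x,y')=d_h(x,y)$. This segment stays in $B_{3r}(p)$, so
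$$\tau(y)-\tau(x)\ \ge\ \tau(y')-\tau(x)\ \ge\ c\,d_h(x,y).$$
Hence \eqref{anti} holds on $B_r(p)$, and definiteness follows from Lemma \ref{definite}.
\end{proof}

\end{document}
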